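# Determination of the Condensate Pair Wave Function from the Two-Particle Emission of Interacting Fermi Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-particle current emitted by a weakly driven Fermi superfluid contains a sharp condensate line. Arahata and Nikuni related this line to the pair wave function in mean-field theory at $T=0$. We treat the fully interacting, spin-balanced gas with a lattice-regularized attractive contact interaction. At any coupling and temperature, we show that the line is present if and only if the pairs are condensed, and that its intensity determines the condensate wave function uniquely. We derive explicit upper and lower bounds on this wave function, and hence on the condensate fraction, that involve only the intensity and the temperature. At $T=0$ with a single-particle gap, we construct nested bounds that converge to the exact wave function. No phase measurement or model of the self-energy is required.

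## I. Introduction

Ultracold Fermi gases realize pair condensation throughout the crossover from a BCS superfluid to a Bose-Einstein condensate (BEC) of molecules [1]. The condensate is characterized by a pair wave function $\varphi_{\bf k}$, whose squared norm is the density of condensed pairs [2]. Photoemission spectroscopy [3] measures the normal spectral function, which does not give $\varphi_{\bf k}$ directly.

Arahata and Nikuni [4] proposed to study the pairs through the two-particle current, or double photoemission (DPE) current. Using BCS-Leggett theory at $T=0$, they found a line with weight proportional to $u_{\bf k}^2v_{\bf k}^2=\varphi_{\bf k}^2$. A related Andreev current in radio-frequency transport was studied in Ref. [5].

For electrons, Su and Zhang [6] and Devereaux *et al.* [7] gave general expressions for the two-photon coincidence signal and evaluated them for the BCS state. Reference [7] also stressed the obstacle to going further. The two particles leave at different times, so the signal is not an equal-time pair correlation. Recently, Bonča *et al.* [8] found model-independent signatures of pairing in this signal, which also occur for pairs without long-range order. Equal-time correlations are accessible by other protocols, based on sudden release, interferometry or ultrashort pulses [9–11]. To our knowledge, no relation that gives $\varphi_{\bf k}$ from the stationary DPE intensity is known for an interacting gas at finite density.

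In this paper, we derive such relations without approximating the interaction. The main results are the bounds (16), valid at any temperature, and the convergent reconstruction (23) at $T=0$.

We use several known tools. The logarithmic dispersion relation and its ambiguity due to complex zeros are classical [12,13], and sum rules that test for such zeros are used for the pion form factor [14]. The positivity we need comes from the structure that frees the attractive gas from the sign problem [15,16]. We also use Julia's lemma and the Padé bounds for Stieltjes functions [17]. Our contribution is to combine these into a solution of the inverse problem for DPE.

In Sec. II, we express the condensate line through the exact anomalous Green's function. In Sec. III, we invert this relation and discuss the angular distribution. In Sec. IV, we give a bound that needs only one detuning.

## II. General Formalism for the Condensate Line

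### A. Model and two-particle current

We set $\hbar=k_B=1$ and use a cubic lattice of unit spacing. The gas is described by

$$
K=\sum_{{\bf k}\sigma}\xi_{\bf k}c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}-U\sum_{\bf x}n_{{\bf x}\uparrow}n_{{\bf x}\downarrow},\qquad U>0. \tag{1}
$$

The hopping is real and of finite range, and $\xi_{\bf k}$ includes the chemical potential $\mu$. At low filling this is the standard regularization of the BCS-BEC crossover [18]. As in Ref. [4], atoms are transferred to initially empty, noninteracting states of energy $\epsilon_{\bf p}$ by

$$
V(t)=e^{\eta t}\sum_{{\bf k}\sigma}\left(\gamma_\sigma e^{-i\omega_\sigma t}\,b^\dagger_{{\bf k}+{\bf q}_\sigma,\sigma}c_{{\bf k}\sigma}+{\rm H.c.}\right). \tag{2}
$$

We work to leading order in $\gamma_\sigma$.

Equilibrium averages are quasi-averages. We add $-h\sum_{\bf x}(c_{{\bf x}\downarrow}c_{{\bf x}\uparrow}+{\rm H.c.})$ to $K$, take the infinite-volume limit, and let $h\to0^+$, along subsequences if necessary. For the ground state we also let $T\to0$. We make two assumptions.

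1. The state is a pure phase, so that correlations factorize at large distances.
2. At $T=0$, the single-particle spectral function has no delta function at exactly zero energy. Any gap ensures this.

Statements about momenta and real frequencies are understood to hold almost everywhere. With $\int_{\bf k}$ the normalized integral over the Brillouin zone, we define

$$
\varphi_{\bf k}=\langle c_{-{\bf k}\downarrow}c_{{\bf k}\uparrow}\rangle,\qquad \Delta=U\int_{\bf k}\varphi_{\bf k},\qquad n_c=\int_{\bf k}|\varphi_{\bf k}|^2 . \tag{3}
$$

In a pure phase $n_c$ is the density of condensed pairs, and $n_c>0$ is off-diagonal long-range order [2].

Consider the removal of atoms ${\bf k}_\uparrow\!\uparrow$ and ${\bf k}_\downarrow\!\downarrow$, with final momenta ${\bf p}_\sigma={\bf k}_\sigma+{\bf q}_\sigma$. The energies left in the gas, and their sum and half-difference, are

$$
\nu_\sigma=\omega_\sigma+\mu-\epsilon_{{\bf p}_\sigma},\qquad \Omega=\nu_\uparrow+\nu_\downarrow,\qquad \nu=(\nu_\uparrow-\nu_\downarrow)/2 . \tag{4}
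$$

At second order in $V$, the component of the state containing these two emitted atoms is obtained by applying $-\gamma_\uparrow\gamma_\downarrow X(t)$ to the initial state of the gas, where

$$
X(t)=\int_{-\infty}^t\! dt_1\!\int_{-\infty}^t\! dt_2\;e^{(\eta-i\nu_\uparrow)t_1+(\eta-i\nu_\downarrow)t_2}\,
{\cal T}\big[c_{{\bf k}_\downarrow\downarrow}(t_2)c_{{\bf k}_\uparrow\uparrow}(t_1)\big]. \tag{5}
$$

The operators evolve with $K$, and the fermionic time ordering accounts for the two orders of emission. By stationarity, $\langle X^\dagger X\rangle\propto e^{4\eta t}$. The two-particle current is therefore

$$
J=\frac{d}{dt}\langle b^\dagger_{{\bf p}_\uparrow\uparrow}b^\dagger_{{\bf p}_\downarrow\downarrow}b_{{\bf p}_\downarrow\downarrow}b_{{\bf p}_\uparrow\uparrow}\rangle
=4\eta|\gamma_\uparrow\gamma_\downarrow|^2\langle X^\dagger X\rangle . \tag{6}
$$

The condensate line $J_c$ is the part of $J$ concentrated at ${\bf k}_\uparrow+{\bf k}_\downarrow=0$. Its weight is the large-distance limit of the correlation between two emitted pairs. This correlation factorizes in a pure phase, so $J_c$ follows from Eq. (6) by replacing $\langle X^\dagger X\rangle$ with $|\langle X\rangle|^2$.

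### B. Lehmann representation

Let $\Psi=(c_{{\bf k}\uparrow},-c^\dagger_{-{\bf k}\downarrow})$ and write $\langle\{\Psi_a(t),\Psi_b^\dagger\}\rangle=\int e^{-iEt}A_{ab}(dE)$. The matrix measure $A$ is positive, and its total weight is the unit matrix. We suppress the index ${\bf k}$ and define

$$
{\cal G}(z)=\int\frac{A(dE)}{E-z},\qquad \rho=A_{12},\qquad F(z)={\cal G}_{12}(z),\qquad {\rm Im}\,z>0 . \tag{7}
$$

Spin rotation and inversion give $\langle c_{-{\bf k}\downarrow}(t)c_{{\bf k}\uparrow}\rangle=-\langle c_{{\bf k}\uparrow}(t)c_{-{\bf k}\downarrow}\rangle$, which implies that $\rho$ is odd in $E$. It is real by time-reversal symmetry, but it need not be positive for $E>0$. Detailed balance gives

$$
\langle{\cal T}c_{-{\bf k}\downarrow}(t)c_{{\bf k}\uparrow}(0)\rangle=\int e^{-iE|t|}\frac{\rho(dE)}{1+e^{-E/T}} . \tag{8}
$$

Performing the time integrals in Eq. (5), we obtain

$$
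\langle X(0)\rangle=\frac{\delta_{{\bf k}_\uparrow,-{\bf k}_\downarrow}}{\Omega+2i\eta}\int\frac{\rho(dE)}{1+e^{-E/T}}\left[\frac1{E-\nu_\uparrow-i\eta}+\frac1{E-\nu_\downarrow-i\eta}\right]. \tag{9}
$$

At $\Omega=0$, the real part of the integral is ${\rm Re}\,F(\nu+i\eta)$. Its imaginary part is $\int\tanh(E/2T)\,\eta\,\rho(dE)/[(E-\nu)^2+\eta^2]$. Since Cauchy transforms have nontangential boundary values, $J_c$ becomes a narrow Lorentzian in $\Omega$ as $\eta\to0$. We write it as

$$
J_c=2\pi|\gamma_\uparrow\gamma_\downarrow|^2\,\delta_{{\bf k}_\uparrow,-{\bf k}_\downarrow}\,\delta(\Omega)\,I(\nu), \tag{10}
$$

$$
I(\nu)=[{\rm Re}\,F(\nu)]^2+\tanh^2(\nu/2T)\,[{\rm Im}\,F(\nu)]^2 , \tag{11}
$$

where $F(\nu)\equiv F(\nu+i0)$. The even function $I(\nu)$ is the measured intensity. At $T=0$ it equals $|F(\nu)|^2$.

### C. Condition for the appearance of the line

From Eq. (1), $\{[c_{{\bf x}\downarrow},K],c_{{\bf y}\uparrow}\}=U\delta_{\bf xy}c_{{\bf x}\downarrow}c_{{\bf x}\uparrow}$. All moments of $\rho$ are finite (Appendix B), so that

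$$
\int E\,\rho(dE)=\Delta,\qquad F(i\omega)=\frac{\Delta}{\omega^2}+O(\omega^{-4}). \tag{12}
$$

In Appendix A we show that the attractive interaction implies

$$
F(i\omega_n)\ge0,\qquad \omega_n=(2n+1)\pi T,\quad n\ge0 . \tag{13}
$$

Setting $t=0$ in Eq. (8) gives

$$
\varphi=\int_0^\infty\tanh(E/2T)\,\rho(dE)=2T\sum_{n\ge0}F(i\omega_n). \tag{14}
$$

At $T=0$, Eq. (13) holds for all $\omega>0$, and $2T\sum_n$ is replaced by $\pi^{-1}\int_0^\infty d\omega$.

Thus $\varphi\ge0$, and $\varphi=0$ forces $F(i\omega_n)=0$ for every $n$. This implies $F\equiv0$. For $T=0$ the implication is the identity theorem. For $T>0$, $F$ is bounded in ${\rm Im}\,z>\pi T/2$, and zeros at all $i\omega_n$ violate the Blaschke condition because $\sum_n1/\omega_n=\infty$ [13].

There are therefore only two possibilities.

- If $\Delta=0$, Eq. (3) gives $\varphi_{\bf k}=0$. Then $F\equiv0$, and the line is absent at every momentum.
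- If $\Delta>0$, Eq. (12) gives $F\not\equiv0$ and hence $\varphi_{\bf k}>0$ at every momentum. The boundary values of $F$ are nonzero almost everywhere (Appendix B), so $I(\nu)>0$.

The line appears if and only if there is off-diagonal long-range order. From now on we take $\Delta>0$.

## III. Pair Wave Function from the Two-Particle Spectrum

### A. Arbitrary temperature

Equation (11) discards the phase of $F$. Nevertheless, we show in Appendix B that $I(\nu)$ determines $\rho$ uniquely, and therefore determines $\varphi$ at a given $T$. To obtain quantitative results, we introduce two integrals of the intensity:

$$
W(\omega)=\exp\left[\frac{\omega}{\pi}\int_0^\infty\frac{\ln I(\nu)}{\nu^2+\omega^2}\,d\nu\right],\qquad
S=\frac1\pi\int_0^\infty\ln\frac{\nu^4I(\nu)}{\Delta^2}\,d\nu . \tag{15}
$$

Both converge absolutely (Appendix B). It follows that $\Delta=\lim_{\omega\to\infty}\omega^2W(\omega)$, so $\Delta$ is not an additional input.

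Our first main result is that, for every coupling, filling, momentum and temperature,

$$
\boxed{\;2T\sum_{n\ge0}W(\omega_n)\left[\frac{2\omega_n-S_T}{2\omega_n+S_T}\right]_+\;\le\;\varphi\;\le\;2T\sum_{n\ge0}W(\omega_n)\,e^{\pi T/2\omega_n}\;} \tag{16}
$$

Here $S_T=S+\pi T/2\ge0$ and $[x]_+=\max(x,0)$. The lower bound is strictly positive. Squaring and integrating over ${\bf k}$ gives bounds on $n_c$.

To derive Eq. (16), let $\tilde W$ and $\tilde S$ be defined by Eq. (15) with $|F|^2$ in place of $I$. The factorization theorem quoted in Appendix B gives

$$
F(i\omega)=B(i\omega)\,\tilde W(\omega), \tag{17}
$$

where $B$ is analytic with $|B|\le1$ in the upper half-plane, and is real on the imaginary axis. The factor $B$ contains the missing phase information.

We first find $B$ at large frequency. The identity $(\omega/\pi)\int_0^\infty d\nu\,\ln\nu^4/(\nu^2+\omega^2)=\ln\omega^2$ and dominated convergence give

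$$
\ln[\omega^2\tilde W(\omega)/\Delta]=\tilde S/\omega+o(1/\omega).
$$

Equation (12) has no relative correction of order $1/\omega$. Hence $B(i\omega)=1-\tilde S/\omega+o(1/\omega)$.

Next, $g=(1-B)/(1+B)$ has a nonnegative real part. The Herglotz representation gives

$$
g(i\omega)=a\omega+\int\frac{\omega\,\chi(dt)}{t^2+\omega^2},\qquad a\ge0,\quad\chi\ge0 . \tag{18}
$$

The product $\omega g(i\omega)$ is therefore nonnegative and nondecreasing. Its limit is $\tilde S/2$, so $a=0$, $\tilde S\ge0$, and

$$
g(i\omega)\le\frac{\tilde S}{2\omega},\qquad \frac{2\omega-\tilde S}{2\omega+\tilde S}\le B(i\omega)\le1 . \tag{19}
$$

This step is Julia's lemma, applied at infinite frequency.

Finally, Eq. (11) gives $I\le|F|^2\le I\coth^2(\nu/2T)$. Using $\int_0^\infty\ln\coth(\nu/2T)\,d\nu=\pi^2T/4$, we find

$$
W\le\tilde W\le We^{\pi T/2\omega},\qquad \tilde S\le S_T .
$$

We insert these inequalities and Eq. (19) into Eq. (17), and use Eq. (13) wherever the lower bound on $B$ is negative. The sum (14) then gives Eq. (16).

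### B. Exact reconstruction at $T=0$

We now take $T=0$ and suppose that the single-particle spectrum at momentum ${\bf k}$ has a gap, so that $A$ vanishes for $|E|<E_{\bf k}$. The spectrum above the gap is arbitrary. In this case the interval in Eq. (16) can be closed completely.

Near $z=0$, $F$ is analytic, even, and real on the real axis. By Eq. (13) we can write $F(z)=(-z^2)^rF_1(z)$ with $F_1(0)>0$. The integer $r$ is read off from $I\propto\nu^{4r}$, and it is zero when $I(0)\ne0$. We define

$$
\ell_0(\nu)=\ln\frac{I(\nu)}{\nu^{4r}},\qquad
\ell_{j+1}(\nu)=\frac{\ell_j(\nu)-\ell_j(0)}{\nu^2},\qquad
s_j=\frac1\pi\int_0^\infty\ell_{j+1}(\nu)\,d\nu , \tag{20}
$$

and form the power series

$$
R(x)=\frac{1}{\sqrt x}\tanh\Big[\frac{\sqrt x}{2}\sum_{j\ge0}s_j(-x)^j\Big]
=\frac{s_0}{2}-\Big(\frac{s_1}{2}+\frac{s_0^3}{24}\Big)x+\cdots . \tag{21}
$$

Let $R_N^-$ and $R_N^+$ be its Padé approximants of types $[N-1/N]$ and $[N/N]$, with $R_0^-=0$ and $R_0^+=s_0/2$. We then set

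$$
\begin{aligned}
\varphi_N^{\rm up}&=\frac1\pi\int_0^\infty W(\omega)\,\frac{1-\omega R_N^-(\omega^2)}{1+\omega R_N^-(\omega^2)}\,d\omega,\\
\varphi_N^{\rm low}&=\frac1\pi\int_0^\infty W(\omega)\left[\frac{1-\omega R_N^+(\omega^2)}{1+\omega R_N^+(\omega^2)}\right]_+d\omega .
\end{aligned} \tag{22}
$$

These quantities depend only on $I(\nu)$. Our second main result is

$$
\boxed{\;0<\varphi_0^{\rm low}\le\varphi_1^{\rm low}\le\cdots\le\varphi\le\cdots\le\varphi_1^{\rm up}\le\varphi_0^{\rm up},\qquad
\lim_{N\to\infty}\varphi_N^{\rm low}=\lim_{N\to\infty}\varphi_N^{\rm up}=\varphi\;} \tag{23}
$$

The derivation uses the fact that $\ln F_1(i\omega)$ is even in $\omega$, so every odd term in $\ln W$ must be canceled by $\ln B$. In Appendix C we show that $B$ is analytic at zero, has unit modulus on a real interval around zero, and satisfies

$$
-\ln B(i\omega)=\sum_{j\ge0}(-1)^js_j\,\omega^{2j+1} \tag{24}
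$$

for small $\omega$. Since $g=\tanh(-\tfrac12\ln B)$, Eq. (21) is the Taylor series of $g(i\omega)/\omega$ in $x=\omega^2$.

On that real interval ${\rm Re}\,g=0$, so the measure $\chi$ in Eq. (18) vanishes near $t=0$. With $u=1/t^2$ we obtain, for all $\omega>0$,

$$
\frac{g(i\omega)}{\omega}=R(\omega^2),\qquad R(x)=\int\frac{\lambda(du)}{1+ux},
$$

where $\lambda$ is a finite positive measure with compact support in $[0,\infty)$.

For such a function the Markov-Stieltjes theorem states that, at each $x>0$, $R_N^-(x)$ increases to $R(x)$ and $R_N^+(x)$ decreases to $R(x)$ (Ref. [17], Chap. 5). If $\lambda$ has finite support, both sequences equal $R$ from some order on.

Because $B=(1-g)/(1+g)$ decreases with $g$, and $F(i\omega)\ge0$, the two integrands in Eq. (22) converge monotonically to $F(i\omega)$ from opposite sides. They are dominated by $W$, which is bounded near zero and decays as $\Delta/\omega^2$. Equation (23) now follows from Eq. (14).

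The lowest order has a simple error estimate. The bounds $g\le S/2\omega$ and $g\le s_0\omega/2$ imply $g\le\kappa\equiv\frac12\sqrt{Ss_0}$, and hence

$$
\frac{1-\kappa}{1+\kappa}\,\varphi_0^{\rm up}\le\varphi\le\varphi_0^{\rm up}. \tag{25}
$$

### C. Comparison with BCS-Leggett theory

In mean-field theory $F(z)=\Delta/(E_{\bf k}^2-z^2)$, so that

$$
I(\nu)=\frac{\Delta^2}{(E_{\bf k}^2-\nu^2)^2},\qquad W(\omega)=\frac{\Delta}{E_{\bf k}^2+\omega^2},\qquad S=0 . \tag{26}
$$

This intensity is the condensed-pair term of Ref. [4]. At $T=0$ both sides of Eq. (16) equal $\Delta/2E_{\bf k}=u_{\bf k}v_{\bf k}$.

The bounds coincide much more generally. Define the anomalous self-energy by $\Phi=({\cal G}^{-1})_{12}$, so that $F=-\Phi\det{\cal G}$. Suppose that $\Phi$ has no zeros and has a bounded continuous phase in the upper half-plane. A sufficient condition is $|\Phi(z)-\Delta|<\Delta$.

Since ${\rm Im}\,{\cal G}$ is positive definite, both eigenvalues of ${\cal G}$ lie in the upper half-plane. Thus $\det{\cal G}$ also has no zeros and has a bounded phase, and ${\rm Im}\ln F$ is bounded. By M. Riesz's theorem [13], the conjugate of a bounded harmonic function is the Poisson integral of its boundary values. Applied to $\ln|F|$, this gives $B\equiv1$. At $T=0$ we obtain the closed formula

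$$
\varphi=\frac1\pi\int_0^\infty d\omega\,\exp\left[\frac\omega\pi\int_0^\infty\frac{\ln I(\nu)}{\nu^2+\omega^2}\,d\nu\right]. \tag{27}
$$

The normal self-energy is arbitrary here. In particular, the argument covers causal approximations with a static $\Phi$ and a dynamical normal self-energy, the form used in Ref. [19]. An experiment need not assume anything about $\Phi$: by Eqs. (17) and (19), Eq. (27) is exact if and only if the measured $S$ vanishes.

As an illustration, take the model pseudogap propagator with $\Phi=\Delta$ and $({\cal G}^{-1})_{11}=({\cal G}^{-1})_{22}=\Delta_{\rm pg}^2/z-z$. Then

$$
I(\nu)=\frac{\Delta^2\nu^4}{[(\Delta_{\rm pg}^2-\nu^2)^2-\Delta^2\nu^2]^2},\qquad
W(\omega)=\frac{\Delta\omega^2}{(\Delta_{\rm pg}^2+\omega^2)^2+\Delta^2\omega^2}.
$$

Here $I(0)=0$, so a mean-field reading of the signal at $\nu=0$ would give $\varphi=0$. Equation (27) gives the correct value for this propagator, $\varphi=\Delta/\big(2\sqrt{\Delta^2+4\Delta_{\rm pg}^2}\big)$.

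### D. Angular distribution in the BCS-BEC crossover

Consider three dimensions with $\epsilon_{\bf p}=p^2/2m$. Pairs on the line have total momentum ${\bf Q}={\bf q}_\uparrow+{\bf q}_\downarrow$. The condition $\Omega=0$ fixes the magnitude of their relative momentum ${\bf p}=({\bf p}_\uparrow-{\bf p}_\downarrow)/2$ through

$$
p^2=m(\omega_\uparrow+\omega_\downarrow+2\mu)-Q^2/4 .
$$

Integrating Eq. (10) over $p$ gives the rate per unit volume and per solid angle of ${\bf p}$:

$$
\frac{d\Gamma}{do}=|\gamma_\uparrow\gamma_\downarrow|^2\frac{mp}{8\pi^2}\;
I_{{\bf p}-({\bf q}_\uparrow-{\bf q}_\downarrow)/2}\!\left(\frac{\omega_\uparrow-\omega_\downarrow}{2}-\frac{{\bf p}\cdot{\bf Q}}{2m}\right). \tag{28}
$$

For radio-frequency fields ${\bf q}_\sigma\simeq0$. The sum of the two frequencies then selects $|{\bf k}|$ and their difference selects $\nu$, so the input to Eqs. (16) and (22) can be scanned directly.

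In this geometry an isotropic gas emits isotropically at every coupling. Cooper pairs and molecules are distinguished by the radial dependence of $\varphi_{\bf k}$, whose maximum lies near the Fermi surface in the BCS limit and at the origin in the BEC limit. By Eq. (23), any strict inequality between the values of $\varphi$ at two momenta is established by the bounds at a finite order $N$.

## IV. Bound from a Single Detuning

For equal frequencies and ${\bf q}_\sigma=0$, only $I(0)$ is measured. At $T=0$ this still gives a lower bound on $\varphi$, if the gap $E_{\bf k}$ and the occupation $n_{\bf k}$ are known from single-particle measurements.

For $\tau\ge0$, define

$$
f(\tau)=\int_0^\infty e^{-E\tau}\rho(dE)=\frac1\pi\int_0^\infty\cos(\omega\tau)F(i\omega)\,d\omega .
$$

The second form and Eq. (13) give $|f(\tau)|\le\varphi$. The weights of $A_{11}$ and $A_{22}$ at positive energy are $1-n_{\bf k}$ and $n_{\bf k}$. The first form and the Cauchy-Schwarz inequality therefore give $|f(\tau)|\le we^{-E_{\bf k}\tau}$, with $w=\sqrt{n_{\bf k}(1-n_{\bf k})}$.

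We use the smaller of these two bounds in $F(0)=2\int_0^\infty f\,d\tau$. They cross at $\tau=E_{\bf k}^{-1}\ln(w/\varphi)$, and we obtain

$$
\sqrt{I(0)}\le\frac{2\varphi}{E_{\bf k}}\left(1+\ln\frac w\varphi\right),\qquad \varphi\le w . \tag{29}
$$

The right-hand side of the first inequality increases with $\varphi$ on $(0,w]$, so a measured $I(0)>0$ bounds $\varphi$ from below. Both inequalities are equalities in BCS-Leggett theory.

## V. Conclusion

We studied the condensate line in the DPE current without approximating the interaction. The line appears exactly when the pairs are condensed, and its intensity determines their wave function. Equation (16) bounds this wave function at any temperature. At $T=0$ with a gap, Eq. (23) reconstructs it exactly. The mean-field result of Ref. [4] is one case in which the lowest-order bounds coincide.

The results concern a uniform, spin-balanced pure phase, weak driving, and noninteracting final states. No constant in the inequalities depends on the lattice spacing. We have not shown that $S$ stays finite in the strict zero-range limit, but Eqs. (23) and (29) do not involve it. The higher coefficients $s_j$ require derivatives of the intensity, so measurement noise will limit the useful order $N$.

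## Appendix A: Positivity of the anomalous Green's function

We use the auxiliary-field representation with a pair source, as in Ref. [16]. Work in finite volume with $h,T>0$, and divide $1/T$ into steps of length $\varepsilon$. With $P=\sum_{\bf x}c_{{\bf x}\downarrow}c_{{\bf x}\uparrow}$ and $K_0$ the quadratic part of Eq. (1), one Trotter step is

$$
e^{\varepsilon hP^\dagger}e^{-\varepsilon K_0}e^{\varepsilon U\sum_{\bf x}n_{{\bf x}\uparrow}n_{{\bf x}\downarrow}}e^{\varepsilon hP}.
$$

On each site we use the identity

$$
e^{\varepsilon Un_\uparrow n_\downarrow}=\frac12\sum_{s=\pm1}(1+s\alpha n_\uparrow)(1+s\alpha n_\downarrow),\qquad \alpha=\sqrt{e^{\varepsilon U}-1}. \tag{A1}
$$

For fixed auxiliary fields, both spins have the same real one-body evolution. The Grassmann action is

$$
\sum_\sigma\bar\psi_\sigma M\psi_\sigma-\varepsilon h\sum_i(\psi_{i\downarrow}\psi_{i\uparrow}+\bar\psi_{i\uparrow}\bar\psi_{i\downarrow})
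=(\bar\psi_\uparrow,\psi_\downarrow)\begin{pmatrix}M&-\varepsilon h\\-\varepsilon h&-M^{\rm T}\end{pmatrix}\begin{pmatrix}\psi_\uparrow\\ \bar\psi_\downarrow\end{pmatrix}, \tag{A2}
$$

where $i$ labels space-time points and $M$ is real. Up to a field-independent constant, the weight of a configuration is $\det(M^{\rm T}M+\varepsilon^2h^2)>0$. Block inversion gives

$$
\langle\psi_{j\downarrow}\psi_{i\uparrow}\rangle_s=\varepsilon h\,\big[(M^{\rm T}M+\varepsilon^2h^2)^{-1}\big]_{ij}. \tag{A3}
$$

This matrix is positive. Averaging over the fields and letting $\varepsilon\to0$, we find that $\langle{\cal T}c_{{\bf y}\downarrow}(\tau')c_{{\bf x}\uparrow}(\tau)\rangle$ is a positive semidefinite kernel.

We test this kernel with $v_{\bf x}e^{-i\omega_n\tau}$, where $v$ has finite support. Expressing the Matsubara function through the retarded function gives

$$
i\int_0^\infty dt\,e^{-\omega_nt}\sum_{\bf xy}v_{\bf y}^*v_{\bf x}\,\langle\{c_{{\bf y}\downarrow}(t),c_{{\bf x}\uparrow}\}\rangle\ge0 . \tag{A4}
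$$

The correlators are bounded, and they converge in the limits of Sec. II A because the interaction has finite range [20]. Hence $\int_{\bf k}|v_{\bf k}|^2F_{\bf k}(i\omega_n)\ge0$ for every $v$, which proves Eq. (13). For $T\to0$ we choose $n$ so that $\omega_n\to\omega>0$.

## Appendix B: Analytic properties and uniqueness

**Moments.** Let $L=[K,\,\cdot\,]$. Each commutator adds a bounded number of sites to each term of $L^jc_{{\bf x}\sigma}$. Counting terms gives $\|L^jc_{{\bf x}\sigma}\|\le j!\,C^j$ for a constant $C$. This odd operator is supported within a distance of order $j$ from ${\bf x}$. Therefore

$$
\int E^{2j}A_{11}(dE)=\langle\{L^jc_{{\bf k}\uparrow},(L^jc_{{\bf k}\uparrow})^\dagger\}\rangle\le(2j)!\,C'^{\,2j}, \tag{B1}
$$

and likewise for $A_{22}$. Since $|\rho|\le(A_{11}+A_{22})/2$, we have $\int e^{c|E|}|\rho|(dE)<\infty$ for some $c>0$.

**Factorization.** If $Z$ is the Cauchy transform of a finite positive measure, then ${\rm Re}(-iZ)\ge0$, and so $|Z|^{1/2}\le\sqrt2\,{\rm Re}(-iZ)^{1/2}$. A finite real measure is a difference of two positive ones. For its Cauchy transform, $|Z|^{1/2}$ thus has a harmonic majorant, and Fatou's lemma gives

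$$
\int\frac{|Z(\nu)|^{1/2}}{1+\nu^2}\,d\nu<\infty . \tag{B2}
$$

The Hardy-space factorization theorem (Ref. [13], Chap. II) applies to any such $Z\not\equiv0$. It states that $\ln|Z(\nu)|/(1+\nu^2)$ is integrable and that $Z=BZ_{\rm out}$, where $|B|\le1$ and $\ln|Z_{\rm out}|$ is the Poisson integral of $\ln|Z(\nu)|$. For $Z=F$ the boundary modulus is even, so $Z_{\rm out}$ can be chosen positive on the imaginary axis. This gives Eq. (17).

**Convergence of $S$.** Put $m_j=\int E^j\rho(dE)$ and $Z_n(z)=\int E^n\rho(dE)/(E-z)$. Then

$$
F(z)=-\sum_{j<n}\frac{m_j}{z^{j+1}}+\frac{Z_n(z)}{z^n}, \tag{B3}
$$

where $m_1=\Delta$ and the even moments vanish.

Let $Y=-z^2F/\Delta$. Taking $n=6$ and using $\ln(1+x)\le\sqrt x$, we find $\ln|Y(\nu)|\le{\rm const}\,(1+|Z_6(\nu)|^{1/2})/\nu^2$ for $\nu\ge1$. By Eq. (B2) and local integrability, the positive part of $\ln|Y|$ is integrable. The inequality $|B|\le1$ reads

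$$
\omega\ln|Y(i\omega)|\le\frac2\pi\int_0^\infty\frac{\omega^2}{\nu^2+\omega^2}\ln|Y(\nu)|\,d\nu . \tag{B4}
$$

The left-hand side tends to zero as $\omega\to\infty$, by Eq. (12). Monotone convergence then shows that the negative part of $\ln|Y|$ is also integrable. Thus $\tilde S$ converges absolutely. So do the integrals in Eq. (15), because $0\le\ln(|F|^2/I)\le\ln\coth^2(\nu/2T)$.

**Uniqueness.** Suppose that two states have the same $I(\nu)$, with spectral measures $\rho$ and $\rho'$. Fix $n\ge6$. By Eq. (B2), there is a sequence $\nu\to\infty$ along which $|Z_n|,|Z_n'|\le\nu^2$.

The sum in Eq. (B3) is real, and it is positive for large $\nu$ because $\Delta>0$. Along the sequence, Eq. (11) therefore gives

$$
\sqrt{I(\nu)}=\sum_{j<n}\frac{m_j}{\nu^{j+1}}+O(\nu^{2-n}),
$$

and the same relation holds with $m_j'$. Hence $m_j=m_j'$ for $j<n-3$. Since $n$ is arbitrary, all moments agree. The Fourier transforms of $\rho$ and $\rho'$ are analytic in a strip and have the same Taylor series, so $\rho=\rho'$.

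## Appendix C: Low-frequency expansion

In the setting of Sec. III B, $\ell_0(\nu)=2\ln F_1(\nu)$ near zero. Each $\ell_j$ is therefore analytic there, and $\ell_j(0)$ is the coefficient of $\nu^{2j}$ in $\ell_0$. Since $\ell_0/(1+\nu^2)$ is integrable, all $s_j$ converge absolutely.

Define ${\cal P}_j(\omega)=(\omega/\pi)\int_0^\infty\ell_j(\nu)\,d\nu/(\nu^2+\omega^2)$. Substituting $\ell_j=\ell_j(0)+\nu^2\ell_{j+1}$ gives

$$
{\cal P}_j(\omega)=\tfrac12\ell_j(0)+\omega s_j-\omega^2{\cal P}_{j+1}(\omega). \tag{C1}
$$

Each ${\cal P}_j$ is bounded as $\omega\to0$. Iterating, we obtain

$$
{\cal P}_0(\omega)=\sum_{j<n}(-\omega^2)^j\left[\tfrac12\ell_j(0)+\omega s_j\right]+O(\omega^{2n}). \tag{C2}
$$

The even terms form the Taylor series of $\ln F_1(i\omega)$. Since $W=\omega^{2r}e^{{\cal P}_0}$, Eq. (17) gives $-\ln B(i\omega)={\cal P}_0(\omega)-\ln F_1(i\omega)$. Only the odd terms remain, which proves Eq. (24) as an asymptotic series.

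Near the origin, $B$ has no zeros in the upper half-plane, and $\ln|B|$ is the difference between $\ln|F_1|$ and the Poisson integral of $\ell_0/2$. This difference tends continuously to zero on a real interval around the origin. By Schwarz reflection, $\ln B$ extends analytically across that interval, with $|B|=1$ on it. Equation (24) is therefore a convergent Taylor series, and $B(0)=1$.
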